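\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\begin{abstract}
We prove that a finitely generated group which satisfies all the $\exists\forall\exists$ sentences true in a polycyclic-by-finite group is elementarily equivalent to it, and that the same holds for types of tuples. This extends to all polycyclic-by-finite groups the bound of two alternations of quantifiers obtained by Oger for finite-by-nilpotent groups. We then show that no number of alternations is sufficient for finitely generated centre-by-metabelian groups.
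\end{abstract}

\title[Two alternations for polycyclic groups]{Two alternations of quantifiers determine the theory of a polycyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When two finitely generated (f.g.) groups have different first-order theories, it is natural to ask how complicated a sentence must be to tell them apart. Say that {\em $n$ alternations suffice} for a class of groups if two members of the class are elementarily equivalent as soon as they satisfy the same sentences with $n$ alternations of quantifiers. Thus one alternation refers to $\forall\exists$ sentences, and two to $\exists\forall\exists$ sentences. The usual source of such a bound is an elimination of quantifiers, as for abelian groups. Already for nilpotent groups this source is unavailable: the Heisenberg group interprets the ring $\Z$, so it has definable sets of arbitrarily high quantifier complexity.

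\smallskip

Bounds may exist nonetheless, and they were studied in a series of papers by Oger. He described elementary equivalence algebraically for f.g. abelian-by-finite groups, where it amounts to having the same finite quotients \cite{Oger88}, and for f.g. finite-by-nilpotent groups \cite{Oger91}. He proved that two alternations suffice for f.g. finite-by-nilpotent groups \cite{Oger98} and for all abelian-by-finite groups, whereas no number of alternations suffices for arbitrary nilpotent groups \cite{Oger01}. This work left open the question of whether there is a bound for polycyclic-by-finite groups.

\smallskip

Much is known about elementary equivalence in this larger class. Sabbagh and Wilson \cite{SW91} showed that, among f.g. groups, being polycyclic depends only on the first-order theory. Raphael \cite{Rap96} showed that polycyclic-by-finite groups with the same $\forall\exists$ theory embed in each other with finite index prime to any given integer. Lasserre \cite{Las13} determined which of these groups are quasi-finitely axiomatizable, and Lasserre and Oger \cite{LO14} characterized their elementary equivalence algebraically. As far as we know, no bound on the number of alternations, independent of the groups, has been obtained. Our main result is that Oger's bound holds for the whole class.

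\begin{theorem}\label{main}
Let $G$ be a polycyclic-by-finite group, $H$ a f.g. group, and $\bar a$, $\bar b$ finite (possibly empty) tuples of the same length from $G$ and $H$. If every $\exists\forall\exists$ formula true of $\bar a$ in $G$ is true of $\bar b$ in $H$, then $(G,\bar a)\equiv(H,\bar b)$. In particular, two alternations suffice for polycyclic-by-finite groups.
\end{theorem}

Outside the abelian-by-finite case, finite quotients need not determine the theory. It follows from Theorem~\ref{main} that one sentence with two alternations supplies what is missing.

\begin{corollary}\label{one_sentence}
For every polycyclic-by-finite group $G$ there is an $\exists\forall\exists$ sentence $\sigma$ such that a polycyclic-by-finite group is elementarily equivalent to $G$ if and only if it satisfies $\sigma$ and has the same finite quotients as $G$.
\end{corollary}

The main step is Proposition~\ref{generation}. It gives a $\forall\exists$ condition which forces an embedding $G\to H$ of suitable index to be surjective modulo the centre of a subgroup of finite index. To keep the complexity low we do not define the integers inside the group. We use instead existentially definable families of ``scalars'' which contain the integers, and show that the unwanted scalars have bounded denominators. The scalars come from two known devices. The first is the ring attached to a bilinear map, used in model theory by Myasnikov \cite{Mya90} and Oger \cite{Oger98}. The second is the congruence $(s^n-1)/(s-1)\equiv n \pmod{s-1}$, familiar from work on Hilbert's tenth problem. The steps before and after Proposition~\ref{generation} are versions of results from \cite{SW91}, \cite{Rap96} and \cite{LO14}, which we prove in the form that we need.

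\smallskip

Turning to soluble groups in general, we show that the theorem does not extend.

\begin{theorem}\label{no_bound}
For every $n$ there are two f.g. centre-by-metabelian groups which satisfy the same sentences with $n$ alternations of quantifiers and are not elementarily equivalent.
\end{theorem}

Here we combine arithmetical forcing with the zero-one law of Osin \cite{Osin21} and with the work of Kharlampovich, Miasnikov and Osin \cite{KMO26} on $\Z^2\wr\Z$ and its central extensions.

\smallskip

At least one alternation is needed in Theorem~\ref{main}, since $\Z$ and $\Z^2$ satisfy the same existential sentences. We do not know whether one alternation suffices for polycyclic-by-finite groups.

\section{Preliminaries}

\begin{convention}
We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and $[x,{}_c\,y]=[x,y,\ldots,y]$ with $c$ copies of $y$. The subgroup generated by the $e$-th powers in $G$ is $G^e$, the Fitting subgroup is $\Fit(G)$, and $Z_i(G)$ is the upper central series. Abelian sections are written additively, and groups act on them by conjugation.
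\end{convention}

\begin{remark}\label{shape}
If $\beta$ is a Boolean combination of existential formulas and $\eta$ is existential, then $\forall\bar x\,(\beta\to\exists\bar y\,\eta)$ is equivalent to a $\forall\exists$ formula. All the $\forall\exists$ statements below are finite conjunctions of statements of this form.
\end{remark}

\begin{fact}[see \cite{Seg83}]\label{basic}
Let $G$ be polycyclic-by-finite. Then $G$ is finitely presented, $\Fit(G)$ is nilpotent, and $G^e$ has finite index for all $e\geq1$. Some normal subgroup of finite index in $G$ is (torsion-free nilpotent)-by-(free abelian).
\end{fact}

\begin{fact}[see \cite{Seg83}]\lab@dummy{}\end{fact}
\end{document}
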